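\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PH}{\mathit{PH}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}

\begin{document}
\title[A Short Proof for Weighted Persistent Homology Sums]{A Short Proof of Schweinhart's Theorem \\ on Weighted Persistent Homology Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x_1,\ldots,x_n$ be independent samples from a locally bounded measure on a bi-Lipschitz image of a compact $m$-dimensional simplicial complex. For $0\leq i<m$ and $0<\alpha<m,$ Schweinhart proved that
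\[E_\alpha^i(x_1,\ldots,x_n)=\sum_{(b,d]\in\PH_i(x_1,\ldots,x_n)}(d-b)^\alpha\]
grows at least like $n^{\frac{m-\alpha}{m}},$ and that its expectation has this order when the expected number of intervals is linear in $n.$

We give a short proof of the whole theorem. The topological part of the lower bound reduces to one observation: a neighborhood of the sample retracts onto a disjoint union of many $i$-spheres, all contained in the neighborhood of half the radius. No super-additivity, duality, or stability theorem is used, and the lower bound is obtained with an exponentially small probability of failure.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the growth of the sums
\[E_\alpha^i(x_1,\ldots,x_n)=\sum_{(b,d]\in\PH_i(x_1,\ldots,x_n)}(d-b)^\alpha,\]
taken over the intervals of the reduced $i$-dimensional \v{C}ech persistent homology of a random sample. For $i=0$ and points in Euclidean space, the interval lengths are half the edge lengths of a minimal spanning tree, and the answer is classical~\cite{steele}.

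\begin{theorem}[Steele]
Suppose that $m\geq 2$ and $0<\alpha<m,$ and that $x_1,x_2,\ldots$ are i.i.d.\ points of $\R^m$ whose law has compact support and absolutely continuous part $f\,dx.$ Then, almost surely,
\[n^{-\frac{m-\alpha}{m}}E_\alpha^0(x_1,\ldots,x_n)\longrightarrow c(\alpha,m)\int_{\R^m} f^{\frac{m-\alpha}{m}}\,dx\]
for a constant $c(\alpha,m)>0.$
\end{theorem}

Schweinhart~\cite{S} found the same exponent for every $i<m,$ on any bi-Lipschitz image of a compact $m$-dimensional complex, and went on to treat Ahlfors regular measures in~\cite{S2}. Laws of large numbers are known under stronger hypotheses. Divol and Polonik~\cite{DP} proved one for densities on a cube that are bounded above and below, and Arnal, Cohen-Steiner, and Divol~\cite{ACD} proved one for samples from submanifolds of Euclidean space. Our purpose is to give a simple proof in the original generality of~\cite{S}.

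\subsection{Our Results}

An \textbf{$m$-space} is a bi-Lipschitz image of a compact $m$-dimensional Euclidean simplicial complex. Pulling back the metric, we regard it as a finite $m$-dimensional complex $M\subset\R^q$ carrying a metric $\rho$ such that, for some $L\geq 1,$
\begin{equation}\label{eq_lip}
L^{-1}|x-y|\leq\rho(x,y)\leq L|x-y|\qquad\text{for all }x,y\in M.
\end{equation}

\begin{Definition}
A Borel probability measure $\mu$ on $M$ is \textbf{locally bounded} if there are constants $a_1\geq a_0>0$ and a set $A\subset M$ of positive $m$-dimensional volume such that $a_0\vol(B)\leq\mu(B)\leq a_1\vol(B)$ for every Borel set $B\subset A.$
\end{Definition}

The set $A$ may have empty interior, and $\mu$ is arbitrary outside it. Let $x_1,x_2,\ldots$ be independent with law $\mu,$ and write
\[\x_n=\{x_1,\ldots,x_n\},\qquad P_n=|\PH_i(\x_n)|,\qquad \lambda_n=\E(P_n)\in[0,\infty].\]

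\begin{Definition}
The measure $\mu$ has \textbf{linear $\PH_i$ expectation} if $\lambda_n=O(n),$ and \textbf{linear $\PH_i$ variance} if $\Var(P_n)=O(n).$
\end{Definition}

\begin{theorem}\label{thm_main}
Let $\mu$ be a locally bounded probability measure on an $m$-space, let $0\leq i<m,$ and let $0<\alpha<m.$ There are constants $0<\gamma<\Gamma$ and $D,\kappa>0$ with the following properties.
\begin{enumerate}
\item[(a)] For all sufficiently large $n,$
\[\gamma\,n^{\frac{m-\alpha}{m}}\leq\E\big(E_\alpha^i(\x_n)\big)\leq\Gamma\,\lambda_n^{\frac{m-\alpha}{m}}\qquad\text{and}\qquad\E\big(E_m^i(\x_n)\big)\leq D\log\lambda_n.\]
\item[(b)] For all sufficiently large $n,$
\[\PP\Big(E_\alpha^i(\x_n)\geq\gamma\,n^{\frac{m-\alpha}{m}}\Big)\geq 1-e^{-\kappa n}.\]
\item[(c)] If $\mu$ has linear $\PH_i$ variance then, with probability tending to one,
\[E_\alpha^i(\x_n)\leq\Gamma\,\lambda_n^{\frac{m-\alpha}{m}}\qquad\text{and}\qquad E_m^i(\x_n)\leq D\log\lambda_n.\]
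\end{enumerate}
In particular, if $\mu$ has linear $\PH_i$ expectation, then $\lambda_n$ may be replaced by $n$ in (a) and (c) after enlarging $\Gamma$ and $D.$
\end{theorem}

This is the main theorem of~\cite{S}, Theorem~5 there. The bounds written there with ``$\lim$'' are understood as bounds on the lower and upper limits, since neither paper proves that a limit exists. Part (b) is slightly stronger than the original lower bound in probability. By the Borel--Cantelli lemma, it shows that almost surely the lower bound holds for all large $n.$

Most of the work in~\cite{S} goes into the lower bound, and that is where the present proof saves the most. There, the stability theorem produces one interval from a cluster of points near a small sphere. A super-additivity lemma, proved with Alexander duality and Mayer--Vietoris sequences, shows that the contributions of different clusters add up. An interleaving lemma then carries the result from the Euclidean metric to $\rho.$ We replace these three steps by one explicit retraction (Lemma~\ref{lem_retract}). The occupancy estimate, for whose proof \cite{S} refers to~\cite{S2}, is replaced by a count of cubes whose probabilities are given by a single product (Lemma~\ref{lem_count}). For the upper bound, we prove directly the estimate that \cite{S} quotes from~\cite{CEHM}, and we sum it without a dyadic decomposition. Apart from basic facts on homology and integration, and the existence of the intervals, we use two textbook results: Lebesgue's differentiation theorem and the bounded differences inequality.

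Several ingredients are borrowed. Searching a grid for cubes in which the sample traces out a sphere is the plan of~\cite{S}, and Bobrowski, Kahle, and Skraba~\cite{BKS} used a similar search earlier. Kahle~\cite{K} bounded Betti numbers from below by counting isolated cycles. Bauer and Pausinger~\cite{BP} did the same for persistent Betti numbers of subcritical Euclidean samples. They cover the boundary of a simplex by small balls and then perturb the centers using stability, which is the closest precedent we know for Lemma~\ref{lem_retract}. The use of Lebesgue differentiation to count isolated configurations follows Penrose~\cite[Chapter~3]{P}. Lemma~\ref{lem_length}, and the idea of proving it with a fine subdivision, are due to Cohen-Steiner, Edelsbrunner, Harer, and Mileyko~\cite{CEHM}; see also~\cite[Section~6.3]{PRSZ}.

\subsection{$\PH$-dimension}

The dimension $\dim_{\PH}^i(\mu)$ of~\cite{S} is the supremum of those $\alpha$ for which $\limsup_n\E\big(E_\alpha^i(\x_n)\big)=\infty.$ In the setting of Theorem~\ref{thm_main}, every $\alpha\in(0,m)$ has this property. No $\alpha>m$ does, because Lemma~\ref{lem_length} below bounds $E_\alpha^i$ by $C^\alpha\sum_{j\geq1}j^{-\alpha/m}.$ So we also recover the equality $\dim_{\PH}^i(\mu)=m$ of~\cite[Theorem~6]{S}.

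\subsection{Persistent Homology}

As in~\cite{S}, the persistent homology of a nonempty set $X\subset M$ is that of its neighborhoods
\[X_r=\{y\in M:\rho(y,X)<r\}.\]
Let $H_i$ be reduced singular homology over a fixed field. There is a unique multiset of intervals $(b,d],$ with $0\leq b<d\leq\infty,$ such that for all $r<s$
\begin{equation}\label{eq_rank}
N_X(r,s):=\rank\big(H_i(X_r)\to H_i(X_s)\big)=\#\{\text{intervals with }b<r\text{ and }d\geq s\}.
\end{equation}
This is the only property of the intervals that we use.\footnote{A persistence module $V$ over $\R$ is a direct sum of interval modules if the maps $V_r\to V_s,$ $r<s,$ have finite rank and $V_s=\varinjlim_{r<s}V_r$ for all $s$ (\cite[Corollary~3.6]{CCS}, \cite[Theorem~1.2]{Sch}). The second condition forces the intervals to have the stated form. It holds here because singular chains have compact support, and the first holds by~\eqref{eq_sandwich} below. The number of intervals of $\x_n$ with $b<r$ and $d>s$ is lower semicontinuous in $(x_1,\ldots,x_n),$ so the quantities we study are measurable.}

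Since $X_r=M$ for $r>\diam M,$ exactly $\beta=\dim H_i(M)<\infty$ of the intervals have $d=\infty,$ and the others have $d\leq\diam M.$ We write $\PH_i(X)$ for the multiset of bounded intervals. Some such convention is needed, as an unbounded interval would make $E_\alpha^i$ infinite. Truncating the unbounded intervals at $\diam M$ would change $E_\alpha^i$ and $P_n$ by bounded amounts and would not affect the theorem.

\subsection{Notation}

We fix $M,$ $\mu,$ and $0\leq i<m$ throughout. The neighborhoods $X_r$ and the diameter of $M$ refer to $\rho.$ All other distances are Euclidean unless stated otherwise, and $\vol$ is $m$-dimensional Euclidean volume.

\section{Upper Bounds}

We show that the $j$-th longest interval has length $O(j^{-1/m}),$ whatever the set $X,$ and then sum over $j.$

\subsection{Preliminaries}

\begin{Lemma}\label{lem_length}
There is a constant $C,$ depending only on $M,$ such that for every nonempty $X\subset M$ the lengths of the intervals of $\PH_i(X)$ can be listed as $\ell_1\geq\ell_2\geq\cdots,$ and
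\[\ell_j\leq C j^{-1/m}.\]
\end{Lemma}

\begin{proof}
Let $0<\delta\leq\diam M.$ Cut the simplices of $M$ along the cubical grid of side $\delta/(L\sqrt q)$ in $\R^q.$ Each simplex has dimension at most $m,$ so it meets $O(\delta^{-m})$ grid cubes. Thus $M$ becomes a complex of at most $C_0\delta^{-m}$ convex cells, each of $\rho$-diameter at most $\delta,$ where $C_0$ depends only on $M.$ Let $K_t$ be the subcomplex formed by the closed cells contained in $X_t,$ and let $c_t$ be its number of $i$-cells. Then
\begin{equation}\label{eq_sandwich}
K_t\subset X_t\subset K_{t+\delta}\qquad\text{for all }t.
\end{equation}

By~\eqref{eq_rank}, the number of intervals with $t\leq b<t+\delta$ and $d-b\geq2\delta$ is at most
\[N_X(t+\delta,t+2\delta)-N_X(t,t+2\delta).\]
Consider images in $H_i(X_{t+2\delta}).$ By~\eqref{eq_sandwich}, the first term is at most the dimension of the image of $H_i(K_{t+2\delta}),$ and the second is at least that of $H_i(K_t).$ These dimensions differ by at most $c_{t+2\delta}-c_t,$ because the cellular $i$-cycles of $K_t$ are the $i$-cycles of $K_{t+2\delta}$ whose coefficients vanish on the $c_{t+2\delta}-c_t$ new cells.

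Summing over $t=0,\delta,2\delta,\ldots$ counts each cell at most twice. So at most $2C_0\delta^{-m}$ intervals have length $2\delta$ or more. The lengths can therefore be listed in nonincreasing order, and the choice $\delta=\ell_j/2$ gives $j\leq2C_0(2/\ell_j)^m.$
\end{proof}

\subsection{The Upper Bound}

\begin{Proposition}\label{prop_upper}
Let $0<\alpha<m,$ and put $C_1=\frac{m}{m-\alpha}C^\alpha$ and $C_2=2C^m.$ Then
\[E_\alpha^i(\x_n)\leq C_1P_n^{\frac{m-\alpha}{m}}\qquad\text{and}\qquad E_m^i(\x_n)\leq C_2\log(1+P_n).\]
The expectations of $E_\alpha^i(\x_n)$ and $E_m^i(\x_n)$ obey the same bounds with $\lambda_n$ in place of $P_n.$
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem_length} and sum over $j\leq P_n,$ using $j^{-\alpha/m}\leq\int_{j-1}^jt^{-\alpha/m}\,dt$ for the first bound and $1/j\leq2\log\frac{j+1}{j}$ for the second. Both bounds are concave in $P_n,$ so Jensen's inequality gives the last statement.
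\end{proof}

\section{Lower Bounds}

We tile one simplex by cubes of volume $1/n$ and mark those in which the sample traces out a small $i$-sphere. A retraction shows that there are at least as many intervals of length $\Omega(n^{-1/m})$ as marked cubes. A direct computation shows that $\Omega(n)$ cubes are marked.

Choose an open $m$-simplex $U$ of $M$ with $\vol(A\cap U)>0,$ and identify its affine span isometrically with $\R^m.$ The set $M\setminus U$ is closed, since $M$ has dimension $m.$ Let $f$ be the density of the absolutely continuous part of $\mu|_U.$ The singular part is carried by a set of volume zero, so $f\geq a_0$ almost everywhere on $A\cap U.$

\subsection{Retracting onto Spheres}

Define a model cube and a model $i$-sphere by
\[Q=[-\tfrac12,\tfrac12)^m,\qquad S=\{(u,0)\in\R^{i+1}\times\R^{m-i-1}:|u|=\tfrac14\}.\]
Note that $\dist(S,\R^m\setminus Q)\geq\frac14.$ Partition $Q$ into congruent half-open cubes of diameter less than $1/(32L^2).$ Let $B_1,\ldots,B_k$ be the ones that meet $S,$ and let $v$ be their common volume. None of this depends on $n.$

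Now set
\[h=n^{-1/m},\qquad r=\frac{h}{32L}.\]
A \textbf{tile} is a cube $T=h(w+Q)$ with $w\in\Z^m.$ It has volume $1/n,$ and it contains the copies $S^T=h(w+S)$ and $B_j^T=h(w+B_j)$ of the model sets. Call $T$ \textbf{interior} if $T\subset U$ and $\dist(T,M\setminus U)\geq h.$

\begin{Definition}
A tile $T$ is \textbf{marked} if it is interior and contains exactly $k$ of $x_1,\ldots,x_n,$ one in each of $B_1^T,\ldots,B_k^T.$ The number of marked tiles is denoted by $G_n.$
\end{Definition}

\begin{Lemma}\label{lem_retract}
For every sample, $N_{\x_n}(r,2r)\geq G_n.$
\end{Lemma}

\begin{proof}
Assume that $G_n\geq1.$ Write $X=\x_n,$ and let $Y$ be the union of the spheres $S^T$ over the marked tiles. Every point of $Y$ shares a cube $B_j^T$ with a sample point, and by~\eqref{eq_lip} that cube has $\rho$-diameter less than $r.$ Hence $Y\subset X_r.$

We claim that $Y$ is a retract of $X_{2r}.$ A sample point in a marked tile is within $h/32$ of $Y.$ Any other sample point, whether or not it lies in $U,$ is at least $h/4$ from $Y.$ By~\eqref{eq_lip}, every point of $X_{2r}$ is within $2Lr=h/16$ of a sample point. So no point of $X_{2r}$ is at distance exactly $h/8$ from $Y,$ and $X_{2r}$ is the disjoint union of the open sets
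\[W=\{y\in X_{2r}:\dist(y,Y)>h/8\},\qquad W_T=\{y\in X_{2r}:\dist(y,S^T)<h/8\},\]
where $T$ runs over the marked tiles. Here $W_T\subset T,$ because $T$ is interior. Send all of $W$ to one point of $Y,$ and send each point of $W_T$ to the nearest point of $S^T.$ In coordinates centered at the center of $T,$ the latter map is
\[(u,u')\longmapsto\Big(\frac{hu}{4|u|},0\Big),\]
which is continuous because $|u|>h/8$ on $W_T.$ This defines a retraction $X_{2r}\to Y.$

It follows that the composition
\[H_i(Y)\longrightarrow H_i(X_r)\longrightarrow H_i(X_{2r})\longrightarrow H_i(Y)\]
is the identity, so the middle map has rank at least $\dim H_i(Y).$ As $Y$ is a disjoint union of $G_n$ spheres of dimension $i,$ this number is $G_n$ if $i>0,$ and $2G_n-1\geq G_n$ if $i=0.$
\end{proof}

\subsection{Occupancy Events}

We count the marked tiles with the help of two standard results.

\emph{Lebesgue's differentiation theorem}~\cite[Theorem~7.14]{R}. Let $\nu$ be a finite Borel measure on $\R^m$ whose absolutely continuous part has density $f.$ Suppose that for each $z$ we are given Borel sets $F_n(z),$ contained in balls about $z$ whose radii tend to zero, and filling at least a fixed positive fraction of the volume of those balls. Then $\nu(F_n(z))/\vol(F_n(z))\to f(z)$ for almost every $z.$

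\emph{The bounded differences inequality}~\cite[Theorem~3.1]{McD}. Let $G$ be a function of $n$ independent random variables that changes by at most $c$ when any one of them is changed. Then $\PP(G\leq\E(G)-t)\leq\exp(-2t^2/(nc^2))$ for all $t>0.$

\begin{Lemma}\label{lem_count}
There is an $a>0$ such that $\PP(G_n\geq2an)\geq1-e^{-a^2n/2}$ for all large $n.$
\end{Lemma}

\begin{proof}
For $z\in U,$ let $T=T_n(z)$ be the tile containing $z,$ and let $p_n(z)$ be the probability that it is marked. Once $n$ is large, $T$ is interior, and then
\[p_n(z)=n(n-1)\cdots(n-k+1)\,\mu(B_1^T)\cdots\mu(B_k^T)\,\big(1-\mu(T)\big)^{n-k}.\]
The sets $T$ and $B_j^T$ lie within $h\sqrt m$ of $z$ and have volumes $h^m$ and $vh^m.$ So for almost every $z\in U$ the differentiation theorem gives $n\mu(T)\to f(z)$ and $n\mu(B_j^T)\to vf(z),$ and therefore $p_n(z)\to(vf(z))^ke^{-f(z)}.$ Since each tile has volume $1/n,$ bounded convergence yields
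\[\frac{\E(G_n)}{n}=\int_Up_n(z)\,dz\longrightarrow\int_U(vf(z))^ke^{-f(z)}\,dz.\]
The limit is positive, because $0<f<\infty$ almost everywhere on $A\cap U.$ Call it $4a,$ so that $\E(G_n)\geq3an$ for large $n.$

Moving one sample point affects only the tile it leaves and the tile it enters, so it changes $G_n$ by at most $2.$ Apply the bounded differences inequality with $c=2$ and $t=an.$
\end{proof}

\subsection{Proof of the Lower Bound}

\begin{Proposition}\label{prop_lower}
Let $\alpha>0.$ For all large $n,$ with probability at least $1-e^{-a^2n/2},$
\[P_n\geq an\qquad\text{and}\qquad E_\alpha^i(\x_n)\geq a(32L)^{-\alpha}\,n^{\frac{m-\alpha}{m}}.\]
\end{Proposition}

\begin{proof}
By Lemmas~\ref{lem_retract} and~\ref{lem_count} and Equation~\eqref{eq_rank}, with the stated probability at least $2an$ intervals have $b<r$ and $d\geq2r.$ At most $\beta$ of them are unbounded, and $\beta\leq an$ for large $n.$ So $\PH_i(\x_n)$ contains at least $an$ intervals longer than $r=n^{-1/m}/(32L).$
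\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Put
\[\kappa=a^2/2,\qquad\gamma=\tfrac12a(32L)^{-\alpha},\qquad\Gamma=2\max(C_1,\gamma),\qquad D=2C_2.\]
Proposition~\ref{prop_lower} gives (b). Its event has probability at least $1/2$ for large $n,$ so it also gives the lower bound in (a), together with $\lambda_n\geq an/2.$ In particular, $\log(1+2\lambda_n)\leq2\log\lambda_n$ for large $n,$ and the upper bounds in (a) follow from Proposition~\ref{prop_upper}.

If $\mu$ has linear $\PH_i$ variance, then by Chebyshev's inequality
\[\PP(P_n>2\lambda_n)\leq\Var(P_n)/\lambda_n^2=O(1/n).\]
On the event $P_n\leq2\lambda_n,$ Proposition~\ref{prop_upper} gives both bounds in (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACD} C.~Arnal, D.~Cohen-Steiner, and V.~Divol. Wasserstein convergence of \v{C}ech persistence diagrams for samplings of submanifolds. arXiv:2406.14919, 2024.

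\bibitem{BP} U.~Bauer and F.~Pausinger. Persistent Betti numbers of random \v{C}ech complexes. arXiv:1801.08376, 2018.

\bibitem{BKS} O.~Bobrowski, M.~Kahle, and P.~Skraba. Maximally persistent cycles in random geometric complexes. \emph{Ann. Appl. Probab.}, 27:2032--2060, 2017.

\bibitem{CCS} F.~Chazal, W.~Crawley-Boevey, and V.~de~Silva. The observable structure of persistence modules. \emph{Homology Homotopy Appl.}, 18(2):247--265, 2016.

\bibitem{CEHM} D.~Cohen-Steiner, H.~Edelsbrunner, J.~Harer, and Y.~Mileyko. Lipschitz functions have $L_p$-stable persistence. \emph{Found. Comput. Math.}, 10:127--139, 2010.

\bibitem{DP} V.~Divol and W.~Polonik. On the choice of weight functions for linear representations of persistence diagrams. \emph{J. Appl. Comput. Topol.}, 3:249--283, 2019.

\bibitem{K} M.~Kahle. Random geometric complexes. \emph{Discrete Comput. Geom.}, 45:553--573, 2011.

\bibitem{McD} C.~McDiarmid. Concentration. In \emph{Probabilistic Methods for Algorithmic Discrete Mathematics}, pages 195--248. Springer, 1998.

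\bibitem{P} M.~Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.

\bibitem{PRSZ} L.~Polterovich, D.~Rosen, K.~Samvelyan, and J.~Zhang. \emph{Topological Persistence in Geometry and Analysis}. arXiv:1904.04044, 2019.

\bibitem{R} W.~Rudin. \emph{Real and Complex Analysis}. McGraw-Hill, third edition, 1987.

\bibitem{Sch} M.~Schmahl. Structure of semi-continuous q-tame persistence modules. arXiv:2008.09493, 2020.

\bibitem{S} B.~Schweinhart. Weighted persistent homology sums of random \v{C}ech complexes. arXiv:1807.07054, 2018.

\bibitem{S2} B.~Schweinhart. Fractal dimension and the persistent homology of random geometric complexes. \emph{Adv. Math.}, 372:107291, 2020.

\bibitem{steele} J.~M. Steele. Growth rates of Euclidean minimal spanning trees with power weighted edges. \emph{Ann. Probab.}, 16:1767--1787, 1988.

\end{thebibliography}

\end{document}
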